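# An Analysis of Information Cascades in Bounded-Degree Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asynchronous learning model of Feldman, Immorlica, Lucier and Weinberg. Each individual has a private signal that is correct with probability $p>1/2$. Individuals speak repeatedly, in random order, and each echoes the majority of the neighbors who have already spoken. Feldman et al. conjectured that bounded degree guarantees a correct final majority, and that strong expansion guarantees a consensus. We disprove both conjectures for every $p<1$. In particular, there are arbitrarily large bounded-degree networks on which *everyone* ends up wrong with probability arbitrarily close to $1-p$, the largest value possible. These networks have bandwidth $O(\log n)$. We prove that the first conjecture is true for bandwidth $o(\log n/\log\log n)$.

## 1 Introduction

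In 1992, Banerjee [2] and Bikhchandani, Hirshleifer and Welch [4] explained how a well-informed population can agree on a falsehood. When people speak in turn and imitate those who spoke earlier, a few early mistakes can outweigh all the private information that remains. Such an event is called an information cascade.

Feldman, Immorlica, Lucier and Weinberg [6] asked which social networks are safe from cascades. In their model everyone is silent at first. At each step a random individual announces the majority of her neighbors' current announcements, and uses her private signal to break a tie. On a complete graph everyone copies the first speaker. Feldman et al. proved that on bounded-degree graphs with sufficiently strong expansion, the population instead reaches a correct consensus with high probability.

Their proof uses its two hypotheses separately. Bounded degree produces a correct majority after a linear number of steps, and expansion turns this majority into a consensus. They conjectured that each hypothesis also works alone:

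1. Every network of constant maximum degree stabilizes in a correct majority.
2. Every network with sufficiently high expansion stabilizes in a consensus, correct or not.

The first conjecture is hard to test because the early correct majority is guaranteed. A counterexample has to overturn that majority afterwards, although no individual has more than a constant number of listeners.

We show that this can happen however accurate the signals are. For every $p<1$ and $\varepsilon>0$ we construct arbitrarily large networks of bounded degree in which, with probability at least $1-\varepsilon$, the whole population adopts the signal of one individual (Theorem 1). Bounded-degree networks can therefore do essentially as badly as the complete graph, which is the worst case. The networks have bandwidth $O(\log n)$, and this is optimal up to a factor of $\log\log n$ (Theorem 2). A simpler construction disproves the second conjecture (Theorem 3).

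**Our techniques.** We borrow the notion of a firewall, and our terminology, from Brandt, Immorlica, Kamath and Kleinberg [5], and our construction resembles the *firewall incubators* they introduced to analyze Schelling segregation. A firewall is a monochromatic set that can never be broken. An incubator is an internal block between two blocks of defenders, which face attackers on the outside. It becomes a firewall if defenders and attackers are activated in a favorable order, and a random walk estimate shows that such an order is not too unlikely.

Our network is a long sequence of layers, each consisting of cells of this shape, with blocks of size about $m$. Our argument differs from that of [5] in two main respects. First, their ballot estimate requires one count to stay ahead of another at all times, and the resulting probability decays polynomially in the block size. We give each defender its own attackers, and ask it to be ahead only at the moment it speaks. Enough defenders win these independent races to protect the interior. A cell then incubates either opinion with a probability bounded below independently of $m$, even if everyone outside the cell disagrees.

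Second, a single cell cannot survive indefinitely. It needs a little support from incubators in the adjacent layers. The incubators of each opinion thus form one large firewall, which is anchored at the first layer. A clique of constant size decides which of the two firewalls keeps its anchor. That opinion then advances through the network, and the surviving firewall helps it across each layer.

### 1.1 Related Work

Feldman et al. [6] verified their first conjecture for the cycle. They also showed that bounded *average* degree is insufficient, using a large clique with pendant leaves. Bahrani, Immorlica, Mohan and Weinberg [1] proved that the process stabilizes in a correct majority on preferential attachment trees and on balanced $M$-ary trees. Mohan and Prałat [13] proved correct consensus on sparse connected binomial random graphs, and showed that dense ones admit cascades. To our knowledge, all previous examples of an incorrect final majority in this model have unbounded degree.

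In classical majority dynamics, everyone announces her signal at time zero. Mossel, Neeman and Tamuz [14] and Tamuz and Tessler [16] give conditions under which that process preserves the truth, and Berger [3] gives unbounded-degree examples where it does not. Our construction depends on the initial silence and does not apply to that process. In fact, under classical synchronous dynamics no family of bounded-degree graphs admits an incorrect cascade once $p\ge 4/5$ (Appendix A.2).

The idea of unraveling a chain of expanders from one end comes from spatial coupling in coding theory [10] and hashing [17]. Our use of expansion to eliminate small exceptional sets is in the style of Sipser and Spielman [15].

## 2 Preliminaries

Let $G$ be a finite simple graph and fix $p\in(1/2,1)$. The correct opinion is $+1$. Each vertex has an independent *signal*, equal to $+1$ with probability $p$ and to $-1$ otherwise. Each vertex $v$ also has a state $x_v$, initially $0$, and an independent Poisson clock of rate one. When its clock rings, $v$ *announces* the sign of $\sum_{u\sim v}x_u$, or its own signal if this sum is zero. The announcement becomes its new state. The ringing vertices form a sequence of independent uniform choices, so this is the process of [6].

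For $\sigma\in\{\pm1\}$, the *$\sigma$-bias* of $v$ is $\sigma\sum_{u\sim v}x_u$. A vertex that rings with positive $\sigma$-bias announces $\sigma$.

A graph has *bandwidth* at most $b$ if its vertices can be numbered $1,\dots,n$ so that adjacent vertices have numbers differing by at most $b$. It is a *$\lambda$-expander* if all eigenvalues of its normalized adjacency matrix, except the first, lie in $[-\lambda,\lambda]$.

We use two known facts. First, the process stabilizes almost surely [6, Proposition 1]. In the final configuration every vertex has spoken and agrees with any strict majority of its neighbors. Second, an odd monotone $\{\pm1\}$-valued function of the signals equals $+1$ with probability at least $p$ ([14]; see [6, Theorem 2]). Given the clocks, each final opinion is such a function, so

$$\Pr[\text{the final opinion of } v \text{ is correct}]\ge p\qquad\text{for every } v. \tag{1}$$

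For a vertex set $X$, let $N_X(t)$ be the number of its vertices that have rung by time $t$. Write $F(t)=1-e^{-t}$.

**Lemma 2.1.** *Let $|X|=k\ge 1$ and $y>0$.*

*(a) $\Pr[\sup_{t\ge0}|N_X(t)-kF(t)|>y]\le 2e^{-2y^2/k}$.*

*(b) For $\tau\le1$, $\Pr[\sup_{t\le\tau}|N_X(t)-kF(t)|>y]\le C_0(1+k\tau)^4/y^8$, where $C_0$ is an absolute constant.*

*(c) If $F(t)\le\frac12$, $\mu=kF(t)$ and $\sqrt3\le z\le\sqrt\mu/2$, then $\Pr[N_X(t)\le\mu-z\sqrt\mu]\ge e^{-9z^2}$.*

*Proof.* Part (a) is the Dvoretzky–Kiefer–Wolfowitz inequality [11]. Part (c) is the reverse Chernoff bound of Klein and Young [9]. For (b), note that
$$e^t\big(N_X(t)-kF(t)\big)=k-e^t\big(k-N_X(t)\big)$$
is a martingale. Apply Doob's inequality to its eighth power, using that a binomial variable of mean $\mu$ has eighth central moment $O((1+\mu)^4)$. ∎

## 3 Analysis

We first build the network. We then show that it develops a firewall of whichever opinion the clique chooses, and that this opinion takes over. The last two subsections treat networks of smaller bandwidth and the consensus conjecture.

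Fix $p$ and $\varepsilon>0$. Let $m$ be a power of $4$, sufficiently large in terms of $p$, and put
$$d=m+26\sqrt m,\qquad r=m^{2/3}.$$
In particular we assume that
$$26\sqrt m+1\le r/2,\qquad r\le (m/2)^{3/4},\qquad d\le 2m. \tag{2}$$
After $m$ we will choose constants $C\ge1$, $n_0$ and $M$, in that order. None of them depends on the number $K$ of layers, which is arbitrary.

### 3.1 Building the network

A *cell* consists of four independent sets $D_L,I_L,I_R,D_R$, called *blocks*, of sizes
$$m,\quad m+1,\quad m-1,\quad m.$$
Consecutive blocks in this list are joined by complete bipartite graphs. The vertices of $D_L$ and $D_R$ are the left and right *defenders*, and the other vertices are *internal*.

The cells are arranged in layers $1,\dots,K$. Layer $k$ contains
$$n_k=n_0+\lfloor C\ln(k+C)\rfloor$$
cells, so that $n_{k+1}-n_k\in\{0,1\}$. We connect the cells according to the following graph, which we call the *skeleton*.

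**Lemma 3.1.** *If $n_0$ is large enough in terms of $m$, there is a graph on the cells, with edges only between consecutive layers, that has the following properties.*

*(a) Each cell outside layer $K$ has $d$ neighbors in the next layer. Each cell outside layer $1$ has $d$ or $d-1$ neighbors in the previous layer.*

*(b) In each layer, at most $4d^4$ cells lie on a $4$-cycle.*

*(c) Let $S$ be a set of at most $n_k/\sqrt m$ cells of layer $k$. In each adjacent layer, at most $|S|/5$ cells have $12\sqrt m$ or more neighbors in $S$.*

*Proof.* The number $d$ is even. Consider a uniformly random simple $d$-regular graph on $\nu$ vertices. With probability tending to one as $\nu\to\infty$, its nontrivial eigenvalues have absolute value at most $3\sqrt d$ [7]. With probability bounded away from zero, it has no $4$-cycle [18]. So for every large $\nu$ some graph has both properties. Its bipartite double cover also has no $4$-cycle.

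Join layers $k$ and $k+1$ by such a double cover with $\nu=n_{k+1}$. If $n_k<n_{k+1}$, first delete one vertex on the side of layer $k$. This gives (a).

Every $4$-cycle now comes from a pair of cells in some layer $k$ that have a common neighbor in each adjacent layer, and each such pair gives one cycle. Attach the double covers in order, identifying the left side of each with layer $k$ by a random bijection. The expected number of such pairs in layer $k$ is at most
$$n_k(n_k+1)\binom d2^2\Big/\binom{n_k}2\le d^4 .$$
Choose a bijection that does at least this well. This gives (b).

For (c), work in the full double cover, which has $\nu\ge n_k$ vertices on each side. Let $e(w)$ be the number of neighbors in $S$ of a vertex $w$ on the opposite side. The eigenvalue bound gives
$$\sum_w\big(e(w)-d|S|/\nu\big)^2\le 9d|S|\le18m|S|.$$
Since $d|S|/\nu\le2\sqrt m$, each $w$ with $e(w)\ge12\sqrt m$ contributes at least $100m$ to the sum. ∎

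For every skeleton edge, add a perfect matching between the right defenders of the earlier cell and the left defenders of the later one. The vertices matched to a defender $u$ are its *attackers*, and we denote their set by $A(u)$. The attackers of one defender lie in distinct cells. Different defenders of one cell have disjoint sets of attackers. Left defenders in layer $1$ and right defenders in layer $K$ have no attackers.

Finally, add a clique $Q$ on $M$ vertices, and join all of it to all left defenders in layer $1$. Vertices of $Q$ do not count as attackers.

The resulting graph $G$ is connected, and its maximum degree is at most $M+mn_1+4m$, independently of $K$. It has $n\ge K$ vertices. Listing $Q$ and then the layers in order shows that its bandwidth is $O(\log n)$.

**Lemma 3.2.** *If $M$ is large enough, the following holds with probability at least $1-\varepsilon/2$. Every announcement by a vertex of $Q$, or by a left defender in layer $1$, equals the signal $\sigma$ of the first vertex of $Q$ to ring.*

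*Proof.* Put $h=mn_1+m+2$. With probability tending to one as $M\to\infty$, at least $h$ distinct vertices of $Q$ ring before any of these $mn_1$ defenders does. Until one of the defenders rings, $Q$ behaves as an isolated clique, so it announces only $\sigma$. From then on, by induction over the rings, each vertex of $Q$ has $\sigma$-bias at least $h-1-mn_1>0$. Each of the defenders has $\sigma$-bias at least $h-(m+1)>0$. ∎

When this conclusion holds, we say that the process is *anchored at $\sigma$*.

### 3.2 Growing a firewall

Fix $\sigma\in\{\pm1\}$. The definitions in this subsection involve only the clocks and signals of vertices in cells, and make no reference to the announcements.

**Incubation.** A defender is useful to its cell if, when it speaks, more of its internal neighbors than of its attackers have already spoken.

**Definition 1.** A left defender $u$ is *loyal* if it rings exactly once in $[0,\frac12]$, at a time $\tau$ satisfying $N_{I_L}(\tau)>N_{A(u)}(\tau)$. Let $\ell_L(t)$ be the number of loyal left defenders of the cell that have rung by time $t$. Loyal right defenders and $\ell_R(t)$ are defined in the same way, using $I_R$.

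**Definition 2.** A cell is a *$\sigma$-incubator* if the following hold.

1. During $[0,1/m]$, none of its defenders rings, some vertex of each internal block rings, and every internal vertex that rings has signal $\sigma$.
2. For all $t\in[1/m,1/2]$,
$$N_{I_R}(t)-N_{D_L}(t)+2\ell_L(t)>0\quad\text{and}\quad N_{I_L}(t)-N_{D_R}(t)+2\ell_R(t)>0.$$
3. Both $\ell_L(\frac12)$ and $\ell_R(\frac12)$ are at least $(m/2)^{3/4}$.

**Lemma 3.3.** *Suppose the process is anchored at $\sigma$. During $[0,\frac12]$, the internal vertices and loyal defenders of a $\sigma$-incubator announce only $\sigma$.*

*Proof.* We use induction over the rings. Up to time $1/m$, an internal vertex that rings has heard only $\sigma$, if anything, and its signal is $\sigma$.

Now let $t>1/m$. A loyal left defender $u$ that rings at time $t$ has $\sigma$-bias at least $N_{I_L}(t)-N_{A(u)}(t)>0$. (In layer $1$, the anchor already makes it announce $\sigma$.) A vertex of $I_L$ has $\sigma$-bias at least
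$$N_{I_R}(t)+\ell_L(t)-\big(N_{D_L}(t)-\ell_L(t)\big)>0.$$
The right side is handled in the same way. ∎

The next proposition is the main probabilistic estimate. Its proof is in Appendix A.1.

**Proposition 3.4.** *There is $\alpha=\alpha(p)>0$ such that the following holds for all large $m$. Let $c$ and $c'$ be adjacent cells, and let $u$ be a defender of $c'$. Even if every vertex of $c$ is counted as having rung at time $0$,*
$$\Pr[\,c'\text{ is a $\sigma$-incubator and $u$ is loyal}\,]\ge\alpha m^{-1/4}.$$

Counting the vertices of $c$ in this way can only remove loyal defenders from $c'$. The modified event therefore implies the actual one, and it does not depend on the clocks or signals in $c$.

The idea of the proof is as follows. When about $s$ vertices of each block have spoken, the various counts differ by about $\sqrt s$. Each defender is then in a nearly even race with its own attackers, and $s^{1-o(1)}$ of the defenders win. This is far more than is needed to cover a deficit of order $\sqrt s$ in condition 2. The reasoning fails only for bounded $s$, and we deal with that range by conditioning on a head start of bounded size. The accuracy $p$ enters only through the cost of this head start.

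**Mutual support.** A *supporter* of a defender $u$ is an attacker of $u$ that is itself a loyal defender of a $\sigma$-incubator.

**Definition 3.** A cell is *sound* if the following hold.

1. At every time $t$, the counts $N_X(t)$ differ from one another by at most $r$. Here $X$ ranges over the four blocks of the cell and the nonempty sets $A(u)$ of its defenders.
2. Each of its defenders that has attackers has at least $2r$ supporters.

The *tainted* cells form the smallest set that contains every unsound cell, and contains every cell that has at least $12\sqrt m$ tainted neighbors in some one adjacent layer.

**Proposition 3.5.** *For suitable $C$ and $n_0$, with probability at least $1-\varepsilon/4$, every layer $k$ contains at most $2n_k/m$ tainted cells.*

*Proof.* Let $c$ be a cell that lies on no $4$-cycle of the skeleton. The sets in condition 1 have sizes between $m-1$ and $d$. By (2), that condition holds if every count stays within $r/4$ of its mean. By Lemma 2.1(a), it fails with probability $O(m)e^{-\Omega(m^{1/3})}$.

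Next let $u$ be a defender of $c$ that has attackers. They lie in at least $d-1\ge m$ distinct cells of one layer. Apply Proposition 3.4 to each attacker. The event for an attacker in $c'$ depends only on $c'$ and on the neighbors of $c'$ other than $c$. Since $c$ lies on no $4$-cycle, these events are independent. The expected number that occur is at least $\alpha m^{3/4}\ge4r$. By the Chernoff bound, $u$ has fewer than $2r$ supporters with probability at most $e^{-r/2}$.

Hence, for large $m$, the cell $c$ is unsound with probability at most $1/(4m)$. For large $n_0$, the expected number of unsound cells in layer $k$ is at most
$$n_k/(4m)+4d^4\le n_k/(2m).$$

Soundness depends only on the clocks and signals in cells within skeleton distance two. The number of unsound cells in layer $k$ is thus a function of at most $5(n_k+2)$ independent inputs, one for each cell. Changing one input changes this number by at most $(2d+1)^2$. By the bounded differences inequality [12], it exceeds $n_k/m$ with probability at most $e^{-\gamma n_k}$, for some $\gamma=\gamma(m)\in(0,1]$. Take $C=2/\gamma$. Then, for large $n_0$,
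$$\sum_k e^{-\gamma n_k}\le e^{-\gamma(n_0-1)}\sum_{k\ge1}(k+C)^{-2}\le\varepsilon/4 .$$

Suppose now that every layer $k$ has at most $n_k/m$ unsound cells, and add the other tainted cells one at a time. Consider the first moment at which some layer $k$ has more than $2n_k/m$ of them. The adjacent layers still satisfy their bounds, so Lemma 3.1(c) applies to their tainted sets. The number of tainted cells in layer $k$ is therefore at most
$$\frac{n_k}m+\frac15\cdot\frac{2(2n_k+1)}m\le\frac{2n_k}m,$$
a contradiction. ∎

Let $W$ be the set of untainted $\sigma$-incubators. This is our firewall. Since $12\sqrt m\le r$, Definition 3 gives the following property.

> $(\ast)$ In an untainted cell, every defender that has attackers has at least $r$ supporters lying in cells of $W$.

**Proposition 3.6.** *Suppose the process is anchored at $\sigma$. After time $\frac12$, vertices in cells of $W$ announce only $\sigma$.*

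*Proof.* We use induction over the rings. By Lemma 3.3 and the induction hypothesis, all loyal defenders in cells of $W$ currently hold $\sigma$. So do all internal vertices of these cells that have spoken. Suppose that a vertex in a cell of $W$ rings at a time $t>\frac12$.

If it lies in $I_L$, its $\sigma$-bias is at least
$$N_{I_R}(t)-N_{D_L}(t)+2\ell_L(\tfrac12)\ge-r+2r>0.$$
If it is a left defender $u$ with attackers, then by $(\ast)$ its $\sigma$-bias is at least
$$N_{I_L}(t)-N_{A(u)}(t)+2r\ge r>0.$$
The same bounds hold on the right. A left defender in layer $1$ announces $\sigma$ because of the anchor. A right defender in layer $K$ has $\sigma$-bias $N_{I_R}(t)>0$. ∎

### 3.3 Spreading from the firewall

We can now disprove the first conjecture.

**Theorem 1.** *For every $p\in(1/2,1)$ and $\varepsilon>0$ there are a constant $\Delta$ and connected graphs with arbitrarily many vertices $n$, maximum degree at most $\Delta$ and bandwidth $O(\log n)$, with the following property. Each graph contains a clique $Q$ such that, with probability at least $1-\varepsilon$, the final opinion of every vertex equals the signal of the first vertex of $Q$ to speak. In particular, the process stabilizes in an incorrect consensus with probability at least $1-p-\varepsilon$.*

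By (1), no graph reaches an incorrect consensus with probability greater than $1-p$.

*Proof.* With probability at least $1-\varepsilon$, the conclusion of Lemma 3.2 holds, and the conclusion of Proposition 3.5 holds for both signs. Assume this, and let $\sigma$ be the anchor. Call a cell *resistant* if one of its vertices has final opinion $-\sigma$. By Proposition 3.6, no cell of $W$ is resistant.

Consider a cell with fewer than $12\sqrt m$ resistant neighbors in the previous layer. Its left defenders end with opinion $\sigma$. In layer $1$ this is due to the anchor. In any other layer, their final $\sigma$-bias is at least
$$(d-1)-24\sqrt m-(m+1)=2\sqrt m-2>0.$$
Since $|D_L|>|I_R|$, all of $I_L$ ends with $\sigma$. Since $|I_L|>|D_R|$, so does all of $I_R$. The right defenders then end with $\sigma$ if the cell lies in layer $K$. They also do so if the cell has at least $r$ nonresistant neighbors in the next layer, because their final $\sigma$-bias is then at least $(m-1)+2r-d>0$.

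Every resistant cell therefore satisfies at least one of the following:

- **(i)** It has at least $12\sqrt m$ resistant neighbors in the previous layer.
- **(ii)** It is not in layer $K$, and it has fewer than $r$ nonresistant neighbors in the next layer.

Let $y_k$ be the number of resistant cells in layer $k$, and put $y_0=y_{K+1}=0$. By $(\ast)$, every cell of type (ii) is tainted. Lemma 3.1(c) and induction on $k$ give
$$y_k\le\frac{y_{k-1}}5+\frac{2n_k}m\le\frac{3n_k}m\le\frac{n_k}{\sqrt m}.$$

So Lemma 3.1(c) applies to the resistant cells of every layer. A cell of type (ii) has more than $d-r\ge12\sqrt m$ resistant neighbors in the next layer. Consequently
$$y_k\le\frac{y_{k-1}+y_{k+1}}5\qquad(1\le k\le K).$$
Taking $k$ with $y_k$ maximal shows that every $y_k$ is zero. ∎

### 3.4 Networks of smaller bandwidth

The layers of our network had to grow logarithmically. In a slightly thinner network, firewalls of the correct opinion cut the graph into nearly independent pieces, much as they cut the ring in [5]. The following theorem extends the result of [6] for the cycle.

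**Theorem 2.** *For every $\Delta$ there is $\kappa>0$ such that the following holds for every $p\in(1/2,1)$. On $n$-vertex graphs of maximum degree at most $\Delta$ and bandwidth at most $\kappa\log n/\log\log n$, with probability $1-o(1)$, at least $(p-o(1))n$ final opinions are correct.*

*Proof.* Let $b=\lfloor\kappa\log n/\log\log n\rfloor$, and number the vertices so that every edge has length at most $b$. Let $a$ be the least integer with $(1+1/\Delta)^a>2b\Delta$. Consider an interval $I$ made of $2a+1$ consecutive *slabs* of $b$ vertices each. Call $I$ *armed* if all its vertices have correct signals and ring during $[0,1]$, while the $b$ vertices on each side of $I$ do not ring during $[0,1]$.

We claim that the central slab of an armed interval never announces $-1$. Up to time $1$, every announcement in $I$ is $+1$. Let $S$ be the set of vertices of $I$ that later announce $-1$, ordered by the time at which they first do so. For $v\in S$, call an edge at $v$ *incoming* if its other end lies outside $I$ or precedes $v$ in $S$. Call the other edges at $v$ *outgoing*. When $v$ first announces $-1$, all its outgoing edges lead to vertices holding $+1$. Since its signal is $+1$, it has strictly more incoming than outgoing edges.

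Let $S_i$ be the part of $S$ within $i$ slabs of the central slab. Sum the excess of incoming over outgoing edges over $S_i$. Edges inside $S_i$ cancel, and we obtain
$$|S_i|\le\Delta\,|S_{i+1}\setminus S_i|\quad(i<a),\qquad |S_a|\le2b\Delta.$$
Thus $|S_0|(1+1/\Delta)^a\le2b\Delta$. Hence $S_0$ is empty, as claimed.

The trajectory of the central slab of an armed interval is therefore determined by its own clocks. No edge passes over a slab. So if $v$ lies between two armed intervals, its final opinion is determined by the clocks and signals in and between those intervals.

An interval is armed with probability $e^{-O(ab)}$, which is at least $n^{-1/4}$ when $\kappa$ is small enough. Let $v$ be more than $\sqrt n$ positions from both ends. On each side of $v$, within $\sqrt n$ positions, there are $n^{1/2-o(1)}$ intervals that are armed independently. With probability $1-o(1)$, uniformly in $v$, each side contains an armed one.

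Except with probability $o(1)$, the final opinion of $v$ thus agrees with a function of the clocks and signals within $\sqrt n$ positions of $v$. It follows that all but $O(n^{3/2})$ pairs of final opinions have covariance $o(1)$. The theorem follows from (1) and Chebyshev's inequality. ∎

### 3.5 Expanders without consensus

For the second conjecture we incubate two opposing firewalls at the same time.

**Theorem 3.** *For every $p\in(1/2,1)$ and $\lambda>0$ there are $\beta>0$ and arbitrarily large regular $\lambda$-expanders on which, with probability at least $\beta$, exactly half of the final opinions are correct.*

*Proof.* Fix an integer $k\ge1+1/\lambda$. Take blocks $X_1,Y_1,\dots,X_k,Y_k$, each of size $s$. Start from the complete graph on their union, and for each $i$ delete all edges between $X_i$ and $Y_i$. The resulting graph is regular of degree $(2k-1)s-1$. The deleted edges form an $s$-regular graph, so every nontrivial adjacency eigenvalue has absolute value at most $s+1$. The ratio of these two numbers is at most $1/(k-1)\le\lambda$. Write $X=\bigcup_i X_i$ and $Y=\bigcup_i Y_i$.

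Let $H$ be a large constant. Consider the following event.

- Exactly $2kH$ rings occur during $[0,1/s]$, all at distinct vertices.
- They visit the blocks in the order $X_1,Y_1,\dots,X_k,Y_k$, repeated $H$ times.
- The ringing vertices have signal $+1$ in $X$ and signal $-1$ in $Y$.

The probability of this event is bounded away from zero as $s\to\infty$. On this event, each of these vertices has nonnegative bias toward its own signal when it rings, so it announces that signal.

Condition on this event, and measure time from $1/s$. Each block count has mean $g(t)=H+(s-H)F(t)$. We bound the probability that a given count ever deviates from its mean by more than $g(t)/(4k)$.

Cover $[0,1]$ by consecutive intervals with right endpoints $\min\{1,2^jH/(s-H)\}$, for $j\ge0$. On the $j$th interval we have $g\ge2^jH/4$. By Lemma 2.1(b), such a deviation occurs there with probability $O(k^8(2^jH)^{-4})$. By Lemma 2.1(a), it occurs after time $1$ with probability tending to zero as $s\to\infty$. So if $H$ and then $s$ are large, with probability at least $\frac12$ no block ever has such a deviation.

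In that case $X$ announces only $+1$ and $Y$ announces only $-1$, by induction over the rings. Indeed, a vertex of $X_i$ has $(+1)$-bias at least
$$N_X-1-(N_Y-N_{Y_i})\ \ge\ g-\frac{2k-1}{4k}\,g-1\ \ge\ \frac H2-1>0,$$
and the same bound holds for the $(-1)$-bias of a vertex of $Y_i$. ∎

## 4 Open Questions

We have shown that neither bounded degree nor a fixed level of expansion has the consequence conjectured for it in [6], at any signal accuracy $p<1$. The degree bound in Theorem 1 is very large, and we have not tried to reduce it. We do not know whether an incorrect cascade is possible in degree three. A factor of $\log\log n$ also remains between the bandwidths in Theorems 1 and 2.

Our construction needs expansion between consecutive layers. It therefore does not decide whether all trees, or all planar graphs, stabilize in a correct majority. Nor does it answer the question in [6] of whether expanders of bounded arboricity reach a correct consensus.

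Finally, the probability $\beta$ in Theorem 3 depends on $\lambda$. It remains possible that, for fixed $p$, the probability of consensus tends to one as $\lambda\to0$, uniformly over all $\lambda$-expanders.

## A Deferred Proofs

### A.1 Proof of Proposition 3.4

All blocks in this proof belong to $c'$, and the vertices of $c$ are counted as having rung at time $0$. The defenders in one block, each taken together with its attackers, are exchangeable. By condition 3 of Definition 2,
$$\Pr[\,c'\text{ is a $\sigma$-incubator and $u$ is loyal}\,]\ \ge\ \frac{(m/2)^{3/4}}m\,\Pr[\,c'\text{ is a $\sigma$-incubator}\,].$$
It therefore suffices to bound the last probability below by a positive constant depending only on $p$.

Let $j_0$ be a large absolute constant, and put $H=2^{j_0+3}$. Let $t_j=2^j/m$, and define $J$ by $t_J=\frac12$. We take $m$ large enough that $m>2H$, which also gives $J>j_0$.

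**The head start.** Let $E_0$ be the event that during $[0,1/m]$ no defender of $c'$ rings, exactly $H$ vertices of each internal block ring, and these $2H$ vertices have signal $\sigma$. Then
$$\liminf_{m\to\infty}\Pr[E_0]\ \ge\ e^{-2}\left(\frac{e^{-1}}{H!}\right)^2(1-p)^{2H}>0.$$
The event $E_0$ implies condition 1. We condition on $E_0$ from now on, and show that conditions 2 and 3 hold with probability at least $\frac12$.

The clocks of $c'$ start afresh at time $1/m$, and the clocks of its attackers are unaffected by the conditioning. For $t\ge1/m$, the count of each internal block has mean at least
$$(m-1)F(t-1/m)\ge mF(t)-2.$$
The count of each defender block has mean at most $mF(t)$.

**Fluctuations of the blocks.** Put $w_j=j^{1/4}2^{j/2}$. For $j_0\le j\le J$, consider the following bounds, required at all $t\in[1/m,t_j]$:
$$N_{I_L}(t),\ N_{I_R}(t)\ \ge\ mF(t)-2-w_j, \tag{3}$$
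$$N_{D_L}(t),\ N_{D_R}(t)\ \le\ mF(t)+w_j. \tag{4}$$
Apply Lemma 2.1(b) to the vertices of each block that are still silent at time $1/m$. For a given $j$, the bounds fail with probability $O(2^{4j}/w_j^8)=O(j^{-2})$. The implied constant is absolute, and in particular it does not depend on $H$. So (3) and (4) hold for all these $j$, except with probability $O(1/j_0)$.

**Counting loyal defenders.** Condition further on the clocks of the internal vertices, and suppose that they satisfy (3). The left defenders now run independent races, since their sets of attackers are disjoint.

Fix $j\in[j_0,J]$ and a left defender $v$. The probability that $v$ rings exactly once in $[0,\frac12]$, and does so at a time $\tau\in(t_{j-1},t_j]$, is at least
$$e^{-1/2}(t_j-t_{j-1})\ge2^{j-2}/m.$$

Given such a time $\tau$, the count $N_{A(v)}(\tau)$ is stochastically at most $1+Z$, where $Z$ is binomial with parameters $d$ and $F(\tau)\le\frac12$. The extra $1$ accounts for a possible attacker in $c$. We have $\tau/2\le F(\tau)\le\tau$ and $\sqrt m\,t_j\le2^{j/2}$. Hence the mean $\mu$ of $Z$ satisfies
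$$2^{j-2}\le\mu\le mF(\tau)+26\cdot2^{j/2}.$$

Put $z=2(30+j^{1/4})$. If $Z\le\mu-z\sqrt\mu$, then by (3),
$$1+Z\ \le\ 1+mF(\tau)-4\cdot2^{j/2}-w_j\ <\ N_{I_L}(\tau).$$
For large $j_0$ we have $\sqrt3\le z\le\sqrt\mu/2$. By Lemma 2.1(c), given $\tau$, the defender $v$ is loyal with probability at least $e^{-9z^2}$.

The number of loyal left defenders that ring in $(t_{j-1},t_j]$ is thus a sum of independent indicators. For large $j_0$, its mean is at least
$$2^{j-2}e^{-9z^2}=2^{\,j-O(\sqrt j)}\ge2\cdot2^{3j/4}.$$
By Chebyshev's inequality, it is less than $2^{3j/4}$ with probability at most $2\cdot2^{-3j/4}$. The same argument applies on the right.

Summing over $j$, we see that for large $j_0$ the following holds with probability at least $\frac34$. The bounds (3) and (4) are satisfied, and
$$\ell_L(t_j),\ \ell_R(t_j)\ \ge\ 2^{3j/4}\qquad(j_0\le j\le J). \tag{5}$$

**Checking the definition.** By Markov's inequality, both $N_{D_L}(t_{j_0})$ and $N_{D_R}(t_{j_0})$ are less than $H$, except with probability at most $2\cdot2^{j_0}/H=\frac14$. With probability at least $\frac12$, this holds together with (3), (4) and (5). Assume that it does.

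For $t\in[1/m,t_{j_0}]$, condition 2 holds because both internal counts are at least $H$. For $t\in[t_j,t_{j+1}]$ with $j_0\le j<J$, each of the two expressions in condition 2 is at least
$$-2-2w_{j+1}+2\cdot2^{3j/4},$$
which is positive for large $j_0$. Condition 3 is the case $j=J$ of (5). So $c'$ is a $\sigma$-incubator with probability at least $\Pr[E_0]/2$. ∎

### A.2 Comparison with synchronous dynamics

In classical synchronous majority dynamics, $x_v(0)$ is the signal of $v$, and $x_v(t+1)$ is the majority of the values $x_u(t)$ over the neighbors $u$ of $v$. A vertex of even degree counts itself as a neighbor, so the number $d_v$ of its neighbors is always odd. The next proposition justifies the comparison made in Section 1.1.

**Proposition A.1.** *Fix $\Delta$ and $p\ge4/5$. On $n$-vertex graphs of maximum degree at most $\Delta$, with probability $1-O(1/n)$, synchronous majority dynamics has a correct majority at every odd time.*

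*Proof.* We use the potential of Goles and Olivos [8]. Let $\Phi_t$ be the number of ordered pairs of neighbors $(u,v)$ with $x_u(t+1)\ne x_v(t)$. Among the two opinions, $x_v(t+2)$ is the unique one that minimizes disagreement with the neighbors of $v$ at time $t+1$. Hence
$$\Phi_t-\Phi_{t+1}\ \ge\ |\{v:x_v(t+2)\ne x_v(t)\}|.$$
The same minimality, compared with the opinion $+1$, gives $\Phi_1\le\sum_v d_v\mathbf 1[x_v(1)=-1]$. So at every odd time, the number of incorrect opinions is at most
$$Z=\sum_v(1+d_v)\,\mathbf 1[x_v(1)=-1].$$

The expectation of each term is largest at $p=4/5$. For $d_v=2i+1$ it is then at most
$$(2i+2)\,4^i(1/5)^{i+1}(4/5)^i=0.4\,(i+1)(0.64)^i.$$
This is less than $0.492$ for $i\ne1$. For $i=1$ the exact expectation is $0.416$. Thus $\mathbf E Z<0.492\,n$.

Terms at distance greater than two are independent, so $Z$ has variance $O(n)$. By Chebyshev's inequality, $Z<n/2$ with probability $1-O(1/n)$. ∎
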